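\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,dsfont,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\setlist[enumerate]{label=\normalfont(\alph*)}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ind}{\mathds{1}}
\newcommand{\Mar}{\mathrm{Mar}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
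\renewcommand{\phi}{\varphi}

\begin{document}

\title[Counterexamples with Constant Coefficients]{Maximal Regularity: Counterexamples with Constant Coefficients and the Undecidability of the Extrapolation Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Combining Besicovitch sets with number theory, we show that maximal regularity can fail for scalar self-adjoint differential operators with constant coefficients on a torus. We give an explicit polynomial $P$ with integer coefficients such that $-P(D)$ generates a bounded analytic semigroup on $L_p(\IT^5)$ for all $p \in (1,\infty)$ and has maximal regularity only for $p = 2$. For a second operator, in dimension four, maximal regularity for $p \neq 2$ holds under all rational quasi-periodic boundary conditions and fails under almost all others. Finally, no algorithm decides whether an operator with constant integer coefficients on a torus has maximal regularity on $L_p$, $p \neq 2$, even if it is known to generate analytic semigroups on the whole scale.
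\end{abstract}

\maketitle

\section{Introduction}

The generator $-A$ of a $C_0$-semigroup on a Banach space $X$ has \emph{maximal regularity} if for every $f \in L_2([0,1];X)$ the mild solution of
\[
	\dot u(t) + Au(t) = f(t), \qquad u(0) = 0,
\]
satisfies $\dot u, Au \in L_2([0,1];X)$. This forces the semigroup to be analytic, and on Hilbert spaces analyticity is also sufficient \cite{Sim64}. In answer to a question of Br\'ezis, Kalton and Lancien \cite{KalLan00} proved that it is not sufficient on $L_p$ for $p \in (1,\infty)\setminus\{2\}$. Fackler found explicit examples and showed that maximal regularity does not extrapolate from $L_2$ to the $L_p$-scale \cite{Fac14}. In \cite{Fac16}, the starting point of this note, he realized every interval containing $2$ as the exact range of maximal regularity of a consistent family of analytic semigroups.

These counterexamples are multipliers with respect to Schauder bases or decompositions designed for the purpose; see the survey \cite{Fac15}. For concrete operators one has strong positive results, under ellipticity \cite{DHP03}, under heat kernel bounds \cite{HiePru97}, and for positive contraction semigroups \cite{Wei01}. (The differential counterexamples in \cite{BMV24} and \cite{Nie26} concern the non-autonomous problem and exploit roughness in time.) One might therefore hope that analyticity suffices for differential operators with sufficiently regular coefficients on a compact manifold. We show that it does not even suffice for \emph{constant} coefficients on a flat torus, and that within this class maximal regularity depends on arithmetic.

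The first main result (Theorem~\ref{thm:integer}) concerns the polynomial
\begin{equation}\label{eq:main}
	P(\xi,\eta) = W + (\xi_1\eta_1 - \xi_2\eta_2)^2 + \xi_2^2\eta_1^4 + W^5 \bigl(\xi_1^3 + 2\xi_2^3 + 4\xi_3^3 - 6\xi_1\xi_2\xi_3 - 1\bigr)^2
\end{equation}
on $\IZ^3 \times \IZ^2$, where $W = 1 + \abs{\xi}^2 + \abs{\eta}^2$. The operator $P(D)$ on $\IT^5$ is positive definite and self-adjoint, with compact resolvent and a smooth heat kernel. We prove that its semigroup is bounded analytic of angle $\frac{\pi}{2}$ on $L_p(\IT^5)$ for all $p \in (1,\infty)$, and that it has maximal regularity only for $p = 2$.

The second main result (Theorem~\ref{thm:flux}) shows that failure can be the typical case. We consider a fixed operator of order ten in four variables under quasi-periodic boundary conditions with parameter $\omega \in \IR^2$. The semigroups are analytic with bounds independent of $\omega$. For $p \neq 2$, maximal regularity holds if $\omega$ is rational and fails for almost every $\omega$.

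It is then natural to ask for a criterion in terms of the coefficients. The third main result (Theorem~\ref{thm:undecidable}) says that there is no effective one: Hilbert's tenth problem reduces to the extrapolation problem for operators with constant integer coefficients.

All three results rest on one mechanism. Each frequency $\xi$ selects a direction of strong diffusion on the torus $\IT^2$ dual to $\eta$. A Diophantine gap estimate ensures that at any fixed time essentially only a lacunary set of these directions is active, which gives analyticity. Over all times the directions are dense, and a Besicovitch set rules out $\cR$-boundedness. This last step is the argument of C.~Fefferman \cite{Fef71} for the ball multiplier. That Diophantine properties can govern constant coefficient operators on tori is familiar from the work of Greenfield and Wallach on global hypoellipticity \cite{GreWal72}.

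\section{\texorpdfstring{$\cR$}{R}-Bounded Sets of Fourier Multipliers}

We first collect the required harmonic analysis. Throughout, $p \in (1,\infty)$, $\phi \in (0,\frac{\pi}{2})$ and $\Sigma_\phi \coloneqq \{ z \in \IC \setminus \{0\} : \abs{\arg z} < \phi \}$. Constants $c, C > 0$ may depend on $p$, $\phi$ and the polynomials under consideration, but not on $z \in \Sigma_\phi$.

Let $\IT = \IR/2\pi\IZ$. For $m\colon \IZ^d \to \IC$ let $m(D)$ be the Fourier multiplier on $L_p(\IT^d)$ with its maximal domain, and let $M_p$ be the algebra of those $m$ for which $m(D)$ is bounded. Note that $\norm{m}_{M_p} \le \norm{m}_{\ell_2}$, and that adding variables on which $m$ does not depend leaves its norm unchanged.

\begin{definition}[$\cR$-Boundedness]
A set $\mathcal{M} \subset M_p$ is \emph{$\cR$-bounded} if there is a constant $C$ such that
\[
	\Bigl\lVert \Bigl( \sum_n \abs{m_n(D) f_n}^2 \Bigr)^{1/2} \Bigr\rVert_p \le C \Bigl\lVert \Bigl( \sum_n \abs{f_n}^2 \Bigr)^{1/2} \Bigr\rVert_p
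\]
for all finite sequences $(m_n)$ in $\mathcal{M}$ and $(f_n)$ in $L_p(\IT^d)$. The least such $C$ is the \emph{$\cR$-bound} of $\mathcal{M}$.
\end{definition}

By Khintchine's inequality this is equivalent to the usual definition. The $\cR$-bound does not increase if one adjoins absolutely convex combinations, pointwise limits or integer translates of members of $\mathcal{M}$. By duality it is the same for $p$ and for the conjugate exponent.

For $P\colon \IZ^d \to [1,\infty)$, the operator $-P(D)$ generates a bounded analytic $C_0$-semigroup of angle $\frac{\pi}{2}$ on $L_p(\IT^d)$ if and only if $\sup_{z \in \Sigma_\phi} \norm{e^{-zP}}_{M_p} < \infty$ for all $\phi$. We then say that $P(D)$ is \emph{sectorial of angle zero}. We call a family $(m_s)_{s \in \IR}$ \emph{tempered} if for every $p$ the norm $\norm{m_s}_{M_p}$ is bounded by a polynomial in $\abs{s}$. We use the following known results.

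\begin{theorem}\label{thm:known}
Let $P\colon \IZ^d \to [1,\infty)$.
\begin{enumerate}
	\item If $-P(D)$ has maximal regularity on $L_p(\IT^d)$, then for some $\lambda_0 > 0$ the set $\{ \lambda/(\lambda + P) : \lambda \ge \lambda_0 \}$ is $\cR$-bounded in $M_p$.
	\item If $(P^{is})_{s \in \IR}$ is tempered, then for every $p$ the operator $P(D)$ is sectorial of angle zero on $L_p(\IT^d)$ and $-P(D)$ has maximal regularity.
\end{enumerate}
\end{theorem}

Part (a) is contained in \cite[Theorem~4.2]{Wei01}. For (b), a $C_0$-group of exponential type less than $\pi$ on a UMD-space consists of the imaginary powers of a sectorial operator \cite{Mon99}. Here this operator is $P(D)$, as one sees on characters. Since the type is zero, it is $\cR$-sectorial of angle zero \cite[Theorem~4.5]{DHP03}, and \cite[Theorem~4.2]{Wei01} gives maximal regularity.

For $m \in C^\infty(\IR^n)$ put
\[
	\norm{m}_{\Mar} \coloneqq \max_{\alpha \in \{0,1\}^n} \sup_{u \in \IR^n} \abs{u^\alpha \partial^\alpha m(u)}.
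\]
This norm is invariant under separate dilations of the variables. The Marcinkiewicz multiplier theorem and de Leeuw's restriction theorem \cite{Lee65} give
\begin{equation}\label{eq:mar}
	\norm{(m \circ T)|_{\IZ^d}}_{M_p} \le C_{p,n} \norm{m}_{\Mar} \qquad \text{for all surjective affine } T\colon \IR^d \to \IR^n.
\end{equation}
For a real polynomial $Q$ on $\IR^n$ let $Q^*$ be the sum of the moduli of its monomials. At every point $u$ with $Q^*(u) \le K \abs{Q(u)}$ the chain rule yields
\begin{equation}\label{eq:chain}
	\abs{u^\alpha \partial^\alpha (f \circ Q)(u)} \le C_K \max_{0 \le k \le n} \abs{Q(u)^k f^{(k)}(Q(u))} \qquad (\alpha \in \{0,1\}^n).
\end{equation}
We always write $W$ for $1$ plus the sum of the squares of all frequency variables. By \eqref{eq:mar} and \eqref{eq:chain} the family $(W^{is})$ is tempered.

We call $\Theta \subset \IR \setminus \{0\}$ \emph{lacunary} if the set $\{\abs{\theta} : \theta \in \Theta\}$ has at most one point in each interval $[2^k, 2^{k+1})$, $k \in \IZ$. The next lemma follows from the maximal theorem of Nagel, Stein and Wainger by the weighted method of C\'ordoba and R.~Fefferman \cite{CorFef77}.

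\begin{lemma}\label{lem:lacunary}
Let $\Theta$ be lacunary, and let $\mathcal{L}$ consist of the linear forms $\eta_1$, $\eta_2$ and $\eta_1 - \theta\eta_2$ for $\theta \in \Theta$. Then the multipliers $m(\ell(\eta), \ell'(\eta))$ on $\IZ^2$, where $\ell, \ell' \in \mathcal{L}$ are distinct and $\norm{m}_{\Mar} \le 1$, form an $\cR$-bounded set in $M_p$. The bound depends only on $p$.
\end{lemma}
\begin{proof}
By the vector-valued de Leeuw theorem \cite[Section~5.7]{HNVW16} it suffices to prove the estimate on $\IR^2$. We may assume $p > 2$. Let $r$ be conjugate to $p/2$, and let $M$ be the maximal operator over segments parallel to $(1,0)$, $(0,1)$ or some $(1,-\theta)$ with $\theta \in \Theta$. By \cite{NSW78} it is bounded on $L_r(\IR^2)$ with a bound $K$ depending only on $r$.

Given $u > 0$ with $\norm{u}_r = 1$, Rubio de Francia's weight $v = \sum_{k \ge 0} (2K)^{-k} M^k u$ satisfies $u \le v$, $\norm{v}_r \le 2$ and $Mv \le 2Kv$. In linear coordinates whose axes have two of the above directions, $v$ is therefore an $A_1$-weight for axis-parallel rectangles, with constant controlled by $K$. By the weighted Marcinkiewicz theorem \cite{Kur80}, all multipliers $m_n$ in question are uniformly bounded on $L_2(v)$. Hence
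\[
	\int \sum_n \abs{m_n(D) f_n}^2 u \le C \int \sum_n \abs{f_n}^2 v \le 2C \Bigl\lVert \sum_n \abs{f_n}^2 \Bigr\rVert_{p/2}.
\]
Now take the supremum over $u$.
\end{proof}

\begin{corollary}\label{cor:weighted}
Let $\kappa_i \in \IR \setminus \{0\}$ and $\gamma_i \ge 0$ be countable families with
\[
	\sum_{i :\, r \le \abs{\kappa_i} < 2r} \gamma_i \le 1 \qquad \text{for all } r > 0.
\]
Then the multipliers $\gamma_i\, m(\eta_1, \eta_1 - \kappa_i\eta_2)$, with arbitrary $i$ and $\norm{m}_{\Mar} \le 1$, form an $\cR$-bounded set in $M_p$. The bound depends only on $p$.
\end{corollary}
\begin{proof}
For each $k \in \IZ$ select at random at most one index $i$ with $2^k \le \abs{\kappa_i} < 2^{k+1}$, taking $i$ with probability $\gamma_i$. The selected slopes always form a lacunary set, and $\gamma_i$ is the expectation of the indicator that $i$ is selected. Apply Lemma~\ref{lem:lacunary} to each selection and use the triangle inequality in $L_p(\ell_2)$.
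\end{proof}

We call $S \subset \IZ^a$ a \emph{$\Lambda$-set} if for each $p > 2$ one has $\norm{f}_p \le C_p \norm{f}_2$ for all trigonometric polynomials with spectrum in $S$. By the Littlewood--Paley inequality this holds if $S$ has at most $K$ points in each dyadic shell $2^k \le \abs{\nu} < 2^{k+1}$, with $C_p$ depending only on $K$, $a$ and $p$.

\begin{lemma}\label{lem:lambda}
Let $S \subset \IZ^a$ be a $\Lambda$-set.
\begin{enumerate}
	\item If multipliers $m_\nu$ on $\IZ^b$, $\nu \in S$, have $\cR$-bound at most $1$ in $M_p$, then the function $\Ind_S(\nu) m_\nu(\eta)$ on $\IZ^{a+b}$ has $M_p$-norm at most $C_{S,p}$.
	\item If $S_\nu \subset \IZ^b$, $\nu \in S$, are $\Lambda$-sets with uniform constants, then the set $\{ (\nu,\eta) : \nu \in S,\ \eta \in S_\nu \}$ is a $\Lambda$-set.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $p \ge 2$. The $\Lambda$-property for each fixed $y$ gives
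\[
	\Bigl\lVert \sum_{\nu \in S} e^{i\nu \cdot x} g_\nu(y) \Bigr\rVert_p \le C \Bigl\lVert \Bigl( \sum_{\nu \in S} \abs{g_\nu}^2 \Bigr)^{1/2} \Bigr\rVert_p \le C \Bigl( \sum_{\nu \in S} \norm{g_\nu}_p^2 \Bigr)^{1/2}.
\]
This proves (b). For (a), let $f = \sum_\nu e^{i\nu \cdot x} f_\nu(y)$ and apply the first inequality to $g_\nu = m_\nu(D) f_\nu$. Then use the $\cR$-bound and the estimate $(\sum_\nu \abs{f_\nu(y)}^2)^{1/2} \le \norm{f(\cdot,y)}_p$.
\end{proof}

\section{A Family of Operators on the Two-Dimensional Torus}

Our examples are assembled from the polynomials
\[
	B_{g,h}(\eta) \coloneqq (g\eta_1 - h\eta_2)^2 + h^2\eta_1^4 \qquad (g, h \in \IR).
\]
The first term singles out the slope $h/g$. The second makes this slope invisible at small times, in the following sense.

\begin{lemma}\label{lem:model}
Let $z \in \Sigma_\phi$. If $gh = 0$, then $\norm{e^{-zB_{g,h}}}_{\Mar} \le C$. If $gh \neq 0$, put $\kappa = h/g$ and $w = (\abs{z} g^2/\kappa^2)^{1/4}$. Then
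\begin{align}
	e^{-zB_{g,h}(\eta)} & = m(\eta_1, \eta_1 - \kappa\eta_2), \label{eq:first} \\
	e^{-zB_{g,h}(\eta)} & = e^{-zB_{0,h}(\eta)} + w \int_0^1 m_\tau\bigl(\eta_1, \eta_1 - \tfrac{\kappa}{\tau}\eta_2\bigr) \, d\tau, \label{eq:second}
\end{align}
where $\norm{m}_{\Mar} \le C$ and $\norm{m_\tau}_{\Mar} \le C$. The constants depend only on $\phi$.
\end{lemma}
\begin{proof}
Write $z = \abs{z}e^{i\psi}$, $u = \abs{z}^{1/4}\abs{h}^{1/2}\eta_1$ and $v = \abs{z}^{1/2}(\tau g\eta_1 - h\eta_2)$. Then $e^{-zB_{\tau g,h}} = \exp(-e^{i\psi}(u^4 + v^2))$. If $gh \neq 0$, then $\partial_\tau v = \pm wu$, so that
\[
	\partial_\tau e^{-zB_{\tau g,h}} = \mp 2w e^{i\psi}\, uv \exp\bigl(-e^{i\psi}(u^4 + v^2)\bigr).
\]
Both the exponential and its product with $uv$ are Schwartz functions of $(u,v)$, uniformly for $\abs{\psi} \le \phi$. All assertions follow by dilation invariance of the norm and integration in $\tau$.
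\end{proof}

A dense set of slopes, on the other hand, destroys maximal regularity.

\begin{proposition}\label{prop:failure}
Let $P\colon \IZ^a \times \IZ^2 \to [1,\infty)$. Suppose that there is $K \ge 1$ such that for every $\kappa \in (0,1]$ one can find a sequence $(\xi^n)$ in $\IZ^a$ with
\[
	P(\xi^n,\eta) = c_n + \abs{\eta}^2 + B_{g_n,h_n}(\eta), \qquad 0 \le c_n \le Kg_n^2, \quad \abs{g_n} \to \infty, \quad \frac{h_n}{g_n} \to \kappa.
\]
Then $-P(D)$ does not have maximal regularity on $L_p(\IT^{a+2})$ for any $p \neq 2$.
\end{proposition}
\begin{proof}
Assume the contrary. We apply Theorem~\ref{thm:known}(a) to functions of the form $e^{i\xi \cdot x} f(y)$. It follows that the multipliers $\lambda/(\lambda + P(\xi,\cdot))$ on $\IZ^2$, with $\lambda \ge \lambda_0$ and $\xi \in \IZ^a$, have a finite $\cR$-bound $C_0$. By duality we may take $p < 2$.

For $\mu \ge 2K$ put $\lambda_n = \mu g_n^2 - c_n \ge \mu g_n^2/2$. Then $\lambda_n \to \infty$ and, pointwise in $\eta$,
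\[
	\frac{\mu g_n^2}{\lambda_n + P(\xi^n,\eta)} \to \frac{\mu}{\mu + (\eta_1 - \kappa\eta_2)^2 + \kappa^2\eta_1^4}.
\]
So the limits, for $\mu \ge 2K$ and $\kappa \in (0,1]$, have $\cR$-bound at most $2C_0$. For fixed $k \in \IN$, testing on functions $f(y_1,ky_2)$ replaces $\eta_2$ by $k\eta_2$. We choose $\kappa = \theta/k$ and let $k \to \infty$. Hence the multipliers $\mu/(\mu + (\eta_1 - \theta\eta_2)^2)$, with $\mu \ge 2K$ and $\theta \in [0,1]$, also have $\cR$-bound at most $2C_0$. The corresponding operators are
\[
	T_{\mu,\theta} f(y) = \frac12 \int_{\IR} e^{-\abs{s}} f\bigl(y + s\mu^{-1/2}(1,-\theta)\bigr) \, ds.
\]

Let $\epsilon > 0$. The Besicovitch construction \cite[Chapter~X, Theorem~1]{Ste93} gives finitely many rectangles $E_j$ with longer side $1$ such that $\sum_j \abs{E_j} = 1$ and $\abs{\bigcup_j E_j} < \epsilon/4$, and such that their translates $E_j'$ by two units along the longer side are pairwise disjoint. After keeping at least a quarter of the total area and applying a symmetry of the square, we may assume that the longer sides are parallel to vectors $(1,-\theta_j)$ with $\theta_j \in [0,1]$. Dilate the configuration by $\mu^{-1/2}$, with $\mu \ge 2K$ so large that it fits into one period square. We now have $\abs{\bigcup_j E_j} \le \epsilon\sigma$, where $\sigma = \sum_j \abs{E_j}$.

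For $y \in E_j'$, the values of $s$ with $y + s\mu^{-1/2}(1,-\theta_j) \in E_j$ include a subinterval of $[-3,3]$ of length $2^{-1/2}$. Thus $T_{\mu,\theta_j} \Ind_{E_j} \ge c \Ind_{E_j'}$ with an absolute constant $c$. By disjointness and H\"older's inequality,
\[
	c\,\sigma^{1/p} \le 2C_0 \Bigl\lVert \Bigl( \sum_j \Ind_{E_j} \Bigr)^{1/2} \Bigr\rVert_p \le 2C_0\, \sigma^{1/2} (\epsilon\sigma)^{1/p - 1/2}.
\]
So $c \le 2C_0 \epsilon^{1/p - 1/2}$, which is false for small $\epsilon$.
\end{proof}

\section{A Counterexample with Integer Coefficients}

A non-zero integer has modulus at least one. This allows us to impose certain Diophantine equations on the frequencies by adding large terms to the symbol. We use the convention $0^{is} = 0$ for all $s \in \IR$.

\begin{definition}[Admissible System]
Let $Q_1, \ldots, Q_L$ be polynomials with integer coefficients on $\IZ^d$. Put $Z_0 = \IZ^d$, and let $Z_j \subset \IZ^d$ be the set of common zeros of $Q_1, \ldots, Q_j$. The system is \emph{admissible} if the family $(\Ind_{Z_{j-1}} \abs{Q_j}^{is})_{s \in \IR}$ is tempered for each $j = 1, \ldots, L$.
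\end{definition}

Taking $s = 0$, one sees that then $\Ind_{Z_j} \in M_p$ for all $j$ and $p$.

\begin{proposition}\label{prop:impose}
Let $Q_1, \ldots, Q_L$ be admissible and let $R \ge 1$ be a polynomial. Let $n_1, \ldots, n_L \in \IN$ satisfy
\begin{equation}\label{eq:exponents}
	r_j \coloneqq W^{-n_j} \Bigl( R + \sum_{k > j} W^{n_k} Q_k^2 \Bigr) \in \ell_2(\IZ^d) \qquad (j = 1, \ldots, L),
\end{equation}
and put $P = R + \sum_{j} W^{n_j} Q_j^2$. Then for all $p$ and $\phi$
\[
	\sup_{z \in \Sigma_\phi} \norm{e^{-zP} - \Ind_{Z_L} e^{-zR}}_{M_p} < \infty.
\]
If $Z_L$ is empty, then $-P(D)$ has maximal regularity on $L_p(\IT^d)$ for all $p$.
\end{proposition}
\begin{proof}
Let $\tilde P$ be equal to $1$ on $Z_L$ and to $P$ elsewhere. On $Z_{j-1} \setminus Z_j$ one has $Q_j^2 \ge 1$, and therefore $P = W^{n_j} Q_j^2 (1 + r)$ with $0 \le r \le r_j$. Since $\abs{(1+r)^{is} - 1} \le \abs{s} r$, the function
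\[
	\tilde P^{is} - \Ind_{Z_L} - \sum_{j=1}^L W^{in_js}\, \Ind_{Z_{j-1}} \abs{Q_j}^{2is}
\]
has $\ell_2$-norm at most $C\abs{s}$. Hence $(\tilde P^{is})$ is tempered. Both assertions now follow from Theorem~\ref{thm:known}(b), because $e^{-zP} - \Ind_{Z_L} e^{-zR} = (1 - \Ind_{Z_L}) e^{-z\tilde P}$.
\end{proof}

From now on $\chi\colon \IR \to [0,1]$ is a smooth function which vanishes on $[-1,1]$ and equals $1$ outside $(-2,2)$. The smooth functions $f_s(t) = \chi(2t-2)\abs{t-1}^{is}$ satisfy
\begin{equation}\label{eq:fs}
	f_s(t) = \abs{t-1}^{is} \quad (t \in \IZ), \qquad \abs{t^k f_s^{(k)}(t)} \le C_k (1 + \abs{s})^k \quad (t \in \IR,\ k \ge 0).
\end{equation}

The equation that we impose is the unit equation of $\IZ[\sqrt[3]{2}]$. Its solutions provide a dense set of slopes, but solutions with small slopes are far apart.

\begin{lemma}\label{lem:units}
Let $N(\xi) = \xi_1^3 + 2\xi_2^3 + 4\xi_3^3 - 6\xi_1\xi_2\xi_3$ and $S = \{ \xi \in \IZ^3 : N(\xi) = 1 \}$.
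\begin{enumerate}
	\item The family $(\abs{N-1}^{is})_{s \in \IR}$ is tempered.
	\item The number of points of $S$ in a dyadic shell is bounded.
	\item There is $K \ge 1$ such that every $\kappa \in (0,1]$ is the limit of $\xi_2/\xi_1$ along a sequence in $S$ with $\abs{\xi} \to \infty$ and $1 + \abs{\xi}^2 \le K\xi_1^2$.
	\item The number of $\xi \in S$ with $\xi_1 \neq 0$, $r \le \abs{\xi_2/\xi_1} < 2r$ and $r < t^{1/2}\abs{\xi} < 1$ is bounded uniformly in $r, t > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\vartheta = \sqrt[3]{2}$, $\zeta = e^{2\pi i/3}$ and
\[
	\sigma_0 = \xi_1 + \vartheta\xi_2 + \vartheta^2\xi_3, \qquad \sigma_1 = \xi_1 + \zeta\vartheta\xi_2 + \zeta^2\vartheta^2\xi_3.
\]
Then $N = \sigma_0\abs{\sigma_1}^2$. In the linear coordinates $(\sigma_0, \Re\sigma_1, \Im\sigma_1)$ we thus have $N^* = \abs{N}$, and (a) follows from \eqref{eq:mar}, \eqref{eq:chain} and \eqref{eq:fs}.

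The map $\sigma_0$ identifies $S$ with the group of positive units of $\IZ[\vartheta]$, which is infinite cyclic by Dirichlet's unit theorem. So $S = \{ \xi^{(k)} : k \in \IZ \}$, where $\sigma_0(\xi^{(k)}) = \rho^{-2k}$ and $\sigma_1(\xi^{(k)}) = \rho^k e^{ik\alpha}$ for some $\rho > 1$ and $\alpha \in \IR$. Hence $\abs{\xi^{(k)}}$ is comparable to $\max(\rho^k, \rho^{-2k})$, which proves (b). Moreover,
\begin{equation}\label{eq:coordinates}
	3\xi_1^{(k)} = \rho^{-2k} + 2\rho^k \cos(k\alpha), \qquad 3\vartheta\xi_2^{(k)} = \rho^{-2k} + 2\rho^k \cos\bigl(k\alpha - \tfrac{2\pi}{3}\bigr).
\end{equation}
For $k \ge 1$ the algebraic integer $\rho^{-2k} \in (0,1)$ is irrational, hence of degree three. Its discriminant $(\sigma_1 - \overline{\sigma_1})^2 \abs{\sigma_0 - \sigma_1}^4$ is therefore a non-zero integer. As $\abs{\sigma_0 - \sigma_1} \le 2\rho^k$, this gives
\begin{equation}\label{eq:gap}
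	\abs{\sin(k\alpha)} \ge \tfrac18 \rho^{-3k} \qquad (k \ge 1).
\end{equation}

In particular $\alpha/\pi$ is irrational. Given $\kappa \in (0,1]$, define $\psi \in (0,\frac{\pi}{2})$ by $\sqrt{3}\tan\psi = 1 + 2\vartheta\kappa$, and let $k \to \infty$ along a sequence with $k\alpha \to \psi$ modulo $2\pi$. By \eqref{eq:coordinates} we get $\xi_2^{(k)}/\xi_1^{(k)} \to \kappa$. Since $\cos\psi$ is bounded below independently of $\kappa$, (c) follows.

It remains to prove (d). For $r$ bounded below the claim follows from (b), so let $r$ be small. By \eqref{eq:coordinates} the slopes tend to $1/\vartheta$ as $k \to -\infty$. Hence only indices $k \ge 1$ are counted. For such an index $\rho^{-2k} \le 1 \le \abs{\xi_2^{(k)}} \le Cr\rho^k$, and \eqref{eq:coordinates} shows that $\abs{\cos(k\alpha - \frac{2\pi}{3})} \le Cr$. If $k < l$ are both counted, it follows that $\abs{\sin((l-k)\alpha)} \le Cr$. By \eqref{eq:gap} this implies $\rho^{l-k} \ge r^{-1/4}$ for small $r$. On the other hand, the condition on $\abs{\xi}$ gives $\rho^{l-k} \le C/r \le r^{-2}$. So at most nine indices are counted.
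\end{proof}

\begin{theorem}\label{thm:integer}
Let $P$ be the polynomial \eqref{eq:main}. For every $p \in (1,\infty)$ the operator $-P(D)$ generates a bounded analytic $C_0$-semigroup of angle $\frac{\pi}{2}$ on $L_p(\IT^5)$. It has maximal regularity if and only if $p = 2$.
\end{theorem}
\begin{proof}
We have $P = R + W^5(N-1)^2$ with $R = W + B_{\xi_1,\xi_2}(\eta) \le CW^3$. The single polynomial $N - 1$ is admissible by Lemma~\ref{lem:units}(a), and $W^{-2} \in \ell_2(\IZ^5)$. By Proposition~\ref{prop:impose}, the first assertion therefore follows once we show that
\begin{equation}\label{eq:core}
	\sup_{z \in \Sigma_\phi} \bigl\lVert \Ind_S(\xi)\, e^{-z\abs{\xi}^2} e^{-zB_{\xi_1,\xi_2}(\eta)} \bigr\rVert_{M_p} < \infty,
\end{equation}
since the remaining factor $e^{-z(1 + \abs{\eta}^2)}$ is bounded in $M_p$. As $S$ is a $\Lambda$-set, Lemma~\ref{lem:lambda}(a) reduces \eqref{eq:core} to the following claim. For each fixed $z \in \Sigma_\phi$ the multipliers
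\[
	b_\xi \coloneqq e^{-z\abs{\xi}^2} e^{-zB_{\xi_1,\xi_2}} \qquad (\xi \in S)
\]
on $\IZ^2$ are $\cR$-bounded, with a bound independent of $z$.

The multipliers with $\xi_1\xi_2 = 0$ are covered by Lemmas~\ref{lem:model} and~\ref{lem:lacunary}. For the others put $t = \abs{z}$ and
\[
	\kappa_\xi = \xi_2/\xi_1, \qquad w_\xi = (t\xi_1^2/\kappa_\xi^2)^{1/4}, \qquad \gamma_\xi = e^{-t\abs{\xi}^2\cos\phi} \min(1, w_\xi).
\]
Then
\begin{equation}\label{eq:packing}
	\sum_{r \le \abs{\kappa_\xi} < 2r} \gamma_\xi \le C \qquad \text{for all } r > 0.
\end{equation}
Indeed, the terms with $t^{1/2}\abs{\xi} \ge 1$ have a bounded sum by Lemma~\ref{lem:units}(b) and the exponential decay. The terms with $t^{1/2}\abs{\xi} \le r$ have a bounded sum by Lemma~\ref{lem:units}(b) and the estimate $w_\xi \le (t^{1/2}\abs{\xi}/r)^{1/2}$. The remaining terms are at most $1$, and their number is bounded by Lemma~\ref{lem:units}(d).

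The $b_\xi$ with $w_\xi \ge 1$ are now $\cR$-bounded by \eqref{eq:first}, \eqref{eq:packing} and Corollary~\ref{cor:weighted}. For $w_\xi < 1$ we use \eqref{eq:second}. The terms $e^{-z\abs{\xi}^2} e^{-zB_{0,\xi_2}}$ are $\cR$-bounded by Lemma~\ref{lem:lacunary}. The integrals carry scalar factors of modulus at most $\gamma_\xi$. For fixed $\tau$ the slopes $\kappa_\xi/\tau$ satisfy \eqref{eq:packing} with the same constant, so Corollary~\ref{cor:weighted} applies to the integrands uniformly in $\tau$. Integrating over $\tau$ proves the claim.

For $p = 2$ maximal regularity holds by \cite{Sim64}. For $p \neq 2$ it fails by Proposition~\ref{prop:failure} and Lemma~\ref{lem:units}(c), because $P(\xi,\eta) = 1 + \abs{\xi}^2 + \abs{\eta}^2 + B_{\xi_1,\xi_2}(\eta)$ for $\xi \in S$.
\end{proof}

\begin{remark}
The proof shows that for $p \neq 2$ the operator $P(D)$ is not $\cR$-sectorial of any angle. It does not have bounded imaginary powers either, and hence it has no bounded $H^\infty$-calculus. Otherwise, by interpolation with $L_2$, the imaginary powers would have exponential type less than $\frac{\pi}{2}$ on $L_q$ for some $q \neq 2$, and this implies maximal regularity.
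\end{remark}

\section{Quasi-Periodic Boundary Conditions}

We now work in four variables. For $(\xi,\eta) \in \IR^2 \times \IR^2$ let $q = \xi_1^2 - 2\xi_2^2$ and
\[
	P(\xi,\eta) = 1 + \abs{\xi}^2 + \abs{\eta}^2 + \abs{\xi}^2 \bigl( (\eta_1 - q\eta_2)^2 + q^2\eta_1^4 \bigr).
\]
For $\omega \in \IR^2$ let $A_\omega = P(D_x + \omega, D_y)$ on $\IT^2 \times \IT^2$. Multiplication by $e^{i\omega \cdot x}$ identifies $A_\omega$ with the fixed operator $P(D)$, acting on functions which are periodic in $y$ and satisfy $u(x + 2\pi k, y) = e^{2\pi i\omega \cdot k} u(x,y)$ for $k \in \IZ^2$.

\begin{theorem}\label{thm:flux}
\leavevmode
\begin{enumerate}
	\item For all $p \in (1,\infty)$ and $\omega \in \IR^2$ the operator $-A_\omega$ generates a bounded analytic $C_0$-semigroup of angle $\frac{\pi}{2}$ on $L_p(\IT^4)$, with bounds independent of $\omega$.
	\item If $\omega \in \IQ^2$, then $-A_\omega$ has maximal regularity for all $p \in (1,\infty)$.
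	\item For almost every $\omega$, the operator $-A_\omega$ has maximal regularity only for $p = 2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The symbol of $A_\omega$ is the restriction of $P$ to $\Gamma \times \IZ^2$, where $\Gamma = \omega + \IZ^2$. With $g = \abs{\xi}$ and $h = \abs{\xi}q$ we have $P = W + B_{g,h}$. We compare $P$ with the polynomial $P_0 = W + B_{0,h}$.

We use the coordinates $\ell_\pm = \xi_1 \pm \sqrt{2}\xi_2$, $\eta_1$, $\eta_2$. In them $q = \ell_+\ell_-$ is a monomial and $\abs{\xi}^2$ is a positive definite form. Hence $P_0^* \le CP_0$ and $P^* \le C(P_0 + \abs{\xi}^2\eta_1^2)$. For $\abs{q} \ge \epsilon > 0$ the inequalities
\[
	\eta_1^2 \le \epsilon^{-1}(1 + q^2\eta_1^4), \qquad q^2\eta_2^2 \le 2(\eta_1 - q\eta_2)^2 + 2\eta_1^2
\]
show that $P^* \le C_\epsilon P$. By \eqref{eq:mar} and \eqref{eq:chain}, the multipliers $\chi(q)$, $\chi(q)e^{-zP}$ and $e^{-zP_0}$ are therefore bounded in $M_p$, uniformly in $z \in \Sigma_\phi$ and $\omega$. For the same reason $(\chi(q/\epsilon)P^{is})_{s \in \IR}$ is tempered for each $\epsilon > 0$.

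(a) We decompose
\[
	e^{-zP} = \chi(q)e^{-zP} + (1 - \chi(q))e^{-zP_0} + (1 - \chi(q))e^{-zW}\bigl(e^{-zB_{g,h}} - e^{-zB_{0,h}}\bigr).
\]
Only the last term remains to be estimated. Its norm is at most the sum of the norms of its restrictions to the fibres $\{\xi\} \times \IZ^2$. Let $t = \abs{z}$. By Lemma~\ref{lem:model} and \eqref{eq:mar} this sum is bounded by a multiple of
\[
	\sum_{\xi \in \Gamma,\ \abs{q} \le 2} e^{-t\abs{\xi}^2\cos\phi} \min\bigl(1, (t\abs{\xi}^2/q^2)^{1/4}\bigr),
\]
where the minimum is $1$ if $q = 0$. We treat the points with $\abs{\ell_-} \le \abs{\ell_+}$, the other case being symmetric. In terms of $u = t^{1/2}\ell_+$ and $v = t^{-1/2}\ell_-$, these points satisfy $\abs{uv} \le 2$, and the summand is at most $Ce^{-cu^2}\min(1,\abs{v}^{-1/2})$.

Since $\abs{q} \ge 1$ on $\IZ^2 \setminus \{0\}$, two distinct points of $\Gamma$ satisfy $\abs{u - u'}\abs{v - v'} \ge 1$. An axis-parallel rectangle of area $a$ in the $(u,v)$-plane thus contains at most $a + 1$ of them. Consequently the points with $\abs{v} \le 1$ contribute a bounded amount. For $n \ge 0$, the points with $2^n \le \abs{v} \le 2^{n+1}$ satisfy $\abs{u} \le 2^{1-n}$. There are at most $17$ of them, and each contributes at most $C2^{-n/2}$. Summing over $n$ proves (a).

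(b) Let $n\omega \in \IZ^2$ with $n \in \IN$. Then $\abs{q} \ge n^{-2}$ on $\Gamma \setminus \{0\}$. On $\Gamma \times \IZ^2$ we therefore have
\[
	P^{is} = \chi(2n^2q)P^{is} + \Ind_{\{\xi = 0\}}(1 + \abs{\eta}^2)^{is}.
\]
This family is tempered, and Theorem~\ref{thm:known}(b) applies.

(c) The matrix $U = \bigl(\begin{smallmatrix} 3 & 4 \\ 2 & 3 \end{smallmatrix}\bigr)$ preserves $q$ and induces a hyperbolic, hence ergodic, automorphism of $\IR^2/\IZ^2$. So $\bigcup_{n \ge 0} U^n\Gamma$ is dense in $\IR^2$ for almost every $\omega$. For such $\omega$ the set $q(\Gamma)$ is dense in $\IR$. As $\Gamma$ is discrete, every $\kappa \in (0,1]$ is the limit of $h/g = q$ along a sequence in $\Gamma$ tending to infinity. Now apply Proposition~\ref{prop:failure} with $K = 2$.
\end{proof}

\section{Undecidability of the Extrapolation Problem}

An arbitrary Diophantine equation need not be admissible. We show that it can be replaced by an admissible system which consists of Pell equations and divisibility conditions. The idea of recovering the index of a Pell solution from a second Pell equation is due to Matiyasevich \cite{Mat70}. The number theory below is a variant of the arguments in \cite{Dav73} and \cite{MatRob75}, arranged so that only lacunary slopes occur.

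For an integer $a \ge 2$ and $n \in \IZ$ define integers $x_n(a)$ and $y_n(a)$ by
\[
	x_n(a) + y_n(a)\sqrt{a^2-1} = \bigl(a + \sqrt{a^2-1}\bigr)^n.
\]
The integer solutions of $x^2 - (a^2-1)y^2 = 1$ are the pairs $(\pm x_n(a), \pm y_n(a))$ with $n \ge 0$. By the binomial theorem, $y_n(a)$ is a polynomial in $a$ with integer coefficients whose value at $a = 1$ is $n$. We abbreviate $x_n = x_n(3)$ and $y_n = y_n(3)$. All $x_n$ are odd.

\begin{lemma}\label{lem:pell}
Let $j \ge 1$ and $l, n \ge 0$.
\begin{enumerate}
	\item One has $x_j \mid x_n$ if and only if $n$ is an odd multiple of $j$, and $x_j^2 \mid x_n$ if and only if $n$ is an odd multiple of $jx_j$.
	\item If $0 < k < n$ and $y_l \equiv \pm y_k \pmod{y_n}$, then $l \equiv \pm k \pmod{n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $n \equiv \pm m \pmod{2j}$ with $0 \le m \le j$. The identities $x_{i+j} + x_{i-j} = 2x_ix_j$ and $x_{-i} = x_i$ give $x_n \equiv \pm x_m \pmod{x_j}$. This vanishes exactly if $m = j$. For odd $l$ the binomial theorem gives $x_{jl} = x_l(x_j) \equiv \pm lx_j \pmod{x_j^2}$, which yields the second assertion.

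(b) Write $l \equiv \pm m \pmod{2n}$ with $0 \le m \le n$. The identities $y_{i+n} - y_{i-n} = 2x_iy_n$ and $y_{-i} = -y_i$ give $y_m \equiv \pm y_k \pmod{y_n}$. Here $0 < y_k < y_n/2$, and either $m = n$ or $0 \le y_m < y_n/2$. This forces $m = k$.
\end{proof}

\begin{proposition}\label{prop:system}
From a polynomial $F$ with integer coefficients one can compute an admissible system which has an integer solution if and only if $F$ has an integer zero. Its number of unknowns depends only on the number of unknowns of $F$.
\end{proposition}
\begin{proof}
The integers are exactly the numbers $(k^2 - l^2)/8$ with odd $k, l \ge 1$. Substituting this into $F$ and clearing denominators, we obtain an integer polynomial $\tilde F$ with the following property: $F$ has an integer zero if and only if
\begin{equation}\label{eq:target}
	\tilde F(k_1^2, \ldots, k_r^2) = 0 \qquad \text{for some odd } k_1, \ldots, k_r \ge 1.
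\end{equation}
Since $x_k \ge 3^k \ge k^2$, we can compute $e \in \IN$ such that
\begin{equation}\label{eq:size}
	\abs{\tilde F(k_1^2, \ldots, k_r^2)} < (x_{k_1} \cdots x_{k_r})^e \qquad \text{for all } k_1, \ldots, k_r \ge 1.
\end{equation}
Consider the following conditions, in the order in which they are written. Here $i = 1, \ldots, r$, and $b$ stands for $2U^2 + 1$.
\begin{align*}
	& X_i^2 - 8Y_i^2 = 1, & & 3 \mid X_i, \\
	& G^2 - 8H^2 = 1, & & (X_1 \cdots X_r)^e \mid G, \\
	& U^2 - 8V^2 = 1, & & G^2 \mid U, \\
	& E_i^2 - (b^2-1)T_i^2 = 1, & & V \mid T_i - Y_i, \\
	& G \mid \tilde F(T_1^2, \ldots, T_r^2).
\end{align*}
Each condition $c \mid c'$ is written as an equation $cw - c' = 0$ with a new unknown $w$. The third line implies $b \equiv 1 \pmod{G}$ and $b = 16V^2 + 3$. Hence
\begin{equation}\label{eq:transfer}
	y_l(b) \equiv l \pmod{G} \quad \text{and} \quad y_l(b) \equiv y_l \pmod{V} \qquad (l \ge 0).
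\end{equation}

Suppose that the system has a solution. Write $\abs{X_i} = x_{k_i}$, $\abs{G} = x_j$, $\abs{U} = x_n$ and $\abs{T_i} = y_{l_i}(b)$ with non-negative indices. Since $x_1 = 3$, the first three lines and Lemma~\ref{lem:pell}(a) show that the $k_i$ are odd, that $0 < k_i \le j < n$, and that $G \mid n$. By \eqref{eq:transfer} and the fourth line, $y_{l_i} \equiv \pm y_{k_i} \pmod{y_n}$. Lemma~\ref{lem:pell}(b) and \eqref{eq:transfer} now give $T_i^2 \equiv l_i^2 \equiv k_i^2 \pmod{G}$. So $G$ divides $\tilde F(k_1^2, \ldots, k_r^2)$. By \eqref{eq:size} and the second line this number is smaller than $\abs{G}$ in modulus, and hence it is zero.

Conversely, assume \eqref{eq:target}. By Lemma~\ref{lem:pell}(a), each $x_{k_i}$ divides $x_j$ for $j = k_1 \cdots k_r$. Replacing $j$ by $jx_j$ sufficiently often, we achieve $(x_{k_1} \cdots x_{k_r})^e \mid x_j$. In the four lines of Pell equations take the positive solutions with indices $k_i$, $j$, $jx_j$ and $k_i$, respectively. All divisibility conditions then hold by Lemma~\ref{lem:pell}(a) and \eqref{eq:transfer}.

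It remains to prove admissibility. Write the system as $Q_1 = \dots = Q_L = 0$. Let $S_m$ be the solution set of the first $m$ equations in the unknowns occurring in them, $S_0$ being a point. We prove by induction that $S_m$ is a $\Lambda$-set and that $(\Ind_{S_{m-1}}\abs{Q_m}^{is})$ is tempered. By Lemma~\ref{lem:lambda} it suffices to verify two properties of the polynomials $Q_m(\nu,\cdot)$, $\nu \in S_{m-1}$, in the new unknowns. Their zero sets must be $\Lambda$-sets with uniform constants, and the multipliers $\abs{Q_m(\nu,\cdot)}^{is}$ must have an $\cR$-bound which is polynomial in $\abs{s}$.

First let $Q_m = x^2 - (a^2-1)y^2 - 1$ be one of the Pell equations. On $S_{m-1}$ the parameter $a$ lies in $\{ 2x_n^2 + 1 : n \ge 0 \} = \{3, 19, \ldots\}$, so the slopes $\pm\sqrt{a^2-1}$ form a lacunary set. Each zero set has at most four points in a dyadic shell. Further,
\[
	\abs{Q_m}^{is} = f_s\bigl( (x - \sqrt{a^2-1}\,y)(x + \sqrt{a^2-1}\,y) \bigr),
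\]
and the required $\cR$-bound follows from \eqref{eq:fs}, \eqref{eq:chain} and Lemma~\ref{lem:lacunary}.

Now let $Q_m = cw - c'$. The coefficient $c$ has no zero on $S_{m-1}$; for $c = V$ this holds because the first three lines force $n \ge 1$. So each zero set has at most one point. After an integer translation of $w$ we have $\abs{Q_m}^{is} = \abs{c}^{is}\abs{w - \delta}^{is}$ with $\abs{\delta} \le \frac12$. On $\IZ$, the function $\abs{w - \delta}^{is}$ differs from $\chi(4(w - \delta))\abs{w - \delta}^{is}$ by a bounded multiple of $\Ind_{\{0\}}$. The latter function satisfies $\norm{\cdot}_{\Mar} \le C(1 + \abs{s})$. Lemma~\ref{lem:lacunary}, applied to functions of one variable, completes the induction.
\end{proof}

\begin{theorem}\label{thm:undecidable}
From a polynomial $F$ with integer coefficients one can compute $d \in \IN$ and a polynomial $P_F \ge W$ with integer coefficients in $d$ variables such that the following hold.
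\begin{enumerate}
	\item For every $p \in (1,\infty)$ the operator $-P_F(D)$ generates a bounded analytic $C_0$-semigroup of angle $\frac{\pi}{2}$ on $L_p(\IT^d)$.
	\item If $F$ has no integer zero, then $-P_F(D)$ has maximal regularity for all $p \in (1,\infty)$.
	\item If $F$ has an integer zero, then $-P_F(D)$ has maximal regularity only for $p = 2$.
\end{enumerate}
Consequently, for $p \neq 2$ no algorithm decides maximal regularity on $L_p$ for the operators with constant integer coefficients that have property {\normalfont(a)}.
\end{theorem}
\begin{proof}
Take the system of Proposition~\ref{prop:system}, with unknowns $\nu$ and solution set $S'$. Add five variables $(\xi,\eta)$ and the equation $N(\xi) - 1 = 0$. The enlarged system is admissible by Lemma~\ref{lem:units}(a), and its solution set is $Z = S' \times S \times \IZ^2$. Let $P_F$ be the polynomial of Proposition~\ref{prop:impose} for this system and for $R = W + B_{\xi_1,\xi_2}(\eta)$. Exponents satisfying \eqref{eq:exponents} can be computed from the degrees by descending recursion.

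The function $\Ind_Z e^{-zR}$ is the product of $\Ind_{S'}(\nu)$, of $e^{-z(1 + \abs{\nu}^2 + \abs{\eta}^2)}$ and of the multiplier in \eqref{eq:core}. It is therefore bounded in $M_p$ for $z \in \Sigma_\phi$. Now (a) and (b) follow from Proposition~\ref{prop:impose}. For (c), fix $\nu \in S'$. Then
\[
	P_F(\nu,\xi,\eta) = 1 + \abs{\nu}^2 + \abs{\xi}^2 + \abs{\eta}^2 + B_{\xi_1,\xi_2}(\eta) \qquad (\xi \in S),
\]
and Proposition~\ref{prop:failure} applies by Lemma~\ref{lem:units}(c). The last assertion follows from the unsolvability of Hilbert's tenth problem \cite{Mat70}, \cite{Dav73}.
\end{proof}

Hilbert's tenth problem is already unsolvable for some fixed number of unknowns \cite{MatRob75}. The undecidability in Theorem~\ref{thm:undecidable} therefore holds on one fixed torus.

\begin{remark}
The results say nothing about $\IT^2$ and $\IT^3$, where we do not know whether analyticity implies maximal regularity for constant coefficients. Further, the range of maximal regularity in all our examples is either $\{2\}$ or $(1,\infty)$. For a Fourier multiplier which is sectorial on the whole scale, this range is necessarily invariant under passing to the conjugate exponent. We do not know whether any of the other symmetric intervals from \cite{Fac16} occurs for a differential operator with constant coefficients on a torus.
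\end{remark}

\end{document}
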